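\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\PP{\mathbf P}
\def\Qb{\bar{\mathbf Q}}
\def\one{\mathbf 1}
\def\CH{\mathrm{CH}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\Gr{\mathrm{Gr}}
\def\MHM{\mathrm{MHM}}
\def\MM{\underline{\mathrm M}}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cW{\mathcal W}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\ot{\otimes}

\begin{document}
\title[The Beilinson conjecture and products of surfaces]
{The Beilinson conjecture and algebraic cycles on products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

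\begin{abstract}
We show that the injectivity of Abel--Jacobi maps over $\Qb$ implies,
without the Hodge conjecture, the conjectures of Bloch--Beilinson--Murre,
Kimura--O'Sullivan and Voevodsky for all products of complex surfaces and
of threefolds not of general type. For arbitrary varieties, the exact
additional hypothesis is the Lefschetz standard conjecture over $\Qb$.
We also determine, unconditionally and for every curve over $\Qb$, when
Asakura's zero-cycle on the square of the curve has a nonzero higher
Abel--Jacobi invariant.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{As}, Asakura gave two applications of his higher Abel--Jacobi
maps, which are defined by spreading out a complex variety over $\Qb$.
This paper strengthens both. The first concerns the following conjecture.

\begin{conj}[Beilinson, codimension $r$]\label{Bei}
For every smooth projective variety $\cX$ over $\Qb$, the Abel--Jacobi map
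$\CH^r(\cX)_{\hom}\to J^r(\cX_\C)\ot\Q$ is injective.
\end{conj}

Asakura \cite[Theorem 1.2]{As} deduced Bloch's conjecture on surfaces with
$p_g=0$ from the case $r=2$ and a second hypothesis. M.~Saito
\cite[Theorem 0.4]{Sa2} removed the second hypothesis. Their argument gives
a Bloch--Beilinson filtration in codimension two. (An unconditional proof
of Bloch's conjecture has since been announced \cite{OA}. We do not use it.)
In higher codimension, the known reductions assume either injectivity for
\emph{open} varieties, or the Hodge conjecture in addition to
Conjecture~\ref{Bei}; see \cite{Sa2,Le,GG}.

Our first result holds in all codimensions and needs neither assumption.
A \emph{Bloch--Beilinson filtration} on a class of varieties is a family of
descending filtrations on their Chow groups such that:
\begin{itemize}
\item[(F1)] $F^0\CH^r(X)=\CH^r(X)$, $F^1\CH^r(X)=\CH^r(X)_{\hom}$ and
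$F^{r+1}\CH^r(X)=0$;
\item[(F2)] correspondences preserve $F^\bullet$, and
$F^\nu\cdot F^\mu\subset F^{\nu+\mu}$;
\item[(F3)] a correspondence that kills $H^{2r-\nu}(X)$ kills
$\Gr_F^\nu\CH^r(X)$.
\end{itemize}

\begin{thm}[Theorem \ref{main}]\label{intro1}
Assume Conjecture \ref{Bei} for all $r$. Let $X$ be a smooth projective
complex variety whose Chow motive lies in the rigid pseudo-abelian tensor
category generated by surfaces and by threefolds not of general type. Then:
\begin{enumerate}
\item $X$ has a Chow--K\"unneth decomposition $h(X)=\bigoplus h^i(X)$. The
filtration
$$F^\nu\CH^r(X)=\bigoplus_{i\le 2r-\nu}\CH^r(h^i(X))$$
does not depend on it and satisfies {\rm(F1)--(F3)} on this class of
varieties. In particular Murre's conjectures \cite{Mu} hold for $X$.
\item $h(X)$ is finite-dimensional in the sense of Kimura \cite{Ki}.
\item Every numerically trivial cycle on $X$ has an exterior power that is
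rationally equivalent to zero, as conjectured by Voevodsky \cite{Voe}.
\end{enumerate}
\end{thm}

The class contains all products of curves and surfaces, abelian varieties,
Hilbert schemes of points on surfaces \cite{dCM1}, and Calabi--Yau
threefolds. Thus Conjecture~\ref{Bei} alone implies the
finite-dimensionality of every complex surface, and Beauville's conjectures
\cite{Be} for every complex abelian variety.

For arbitrary varieties we identify the missing hypothesis exactly.

\begin{thm}[Theorem \ref{all}]\label{intro2}
Assume Conjecture \ref{Bei} for all $r$. Then {\rm(1)--(3)} hold for all
smooth projective complex varieties if and only if the Lefschetz standard
conjecture holds over $\Qb$. In that case $F^{t+2}$ vanishes over fields of
transcendence degree $t$.
\end{thm}

The difficulty in Theorem \ref{intro1} is the cohomology of a model
$\cX\to S$ that is supported over the discriminant. No standard conjecture
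is available for $\cX$ or for its vertical divisors. We show that this
cohomology can be removed by an algebraic correspondence if the
\emph{strata of the individual fibres} satisfy the standard conjecture.
We then construct such models for products. The first step builds on the
relative correspondences of Corti and Hanamura \cite{CH}, whose motivic
decomposition theorem assumes the standard conjectures for all varieties;
see also \cite{dCM2}, and \cite{Wi} for motives of abelian type. The use of
the Lefschetz standard conjecture to correct a spread-out cycle along the
boundary, as in Theorem~\ref{intro2}, appears in Voisin's work \cite{Voi}.

\medskip

Asakura's second application is a zero-cycle detected by the second
Albanese map $\rho^2_X$ but not by the Mumford invariant $\xi^2_X$. Let $C$
be a curve over $\Qb$, let $O\in C(\Qb)$ and $P\in C(\C)\setminus C(\Qb)$,
and put
$$X=C_\C\times C_\C,\qquad z=(P,P)-(P,O)-(O,P)+(O,O).$$
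His Theorem 1.3 states that $\rho_X^2(z)\neq0$ if $g\ge2$, the
N\'eron--Severi group of $C\times C$ has rank $3$, and $K_C-(2g-2)O$ is not
torsion. We give a necessary and sufficient condition, in terms of the
modified diagonal $\Delta_O\in\CH^2(C^3)$ of Gross and Schoen \cite{GS}.

\begin{thm}[Theorem \ref{curve}]\label{intro3}
For all $C$, $O$ and $P$ as above, $\rho^2_X(z)=0$ if and only if the
Abel--Jacobi class of $\Delta_O$ over $\Qb$ is zero, and $z=0$ if and only
if $\Delta_O=0$. In particular, Asakura's theorem holds with no condition
on the N\'eron--Severi group.
\end{thm}

For other nonzero cycles over fields of transcendence degree one, see
\cite{RS,GGP}.

\medskip

Two questions are left open. We do not derive the standard conjecture from
Conjecture \ref{Bei}. Nor do we prove, for $r\ge3$, that the filtration of
Theorem \ref{intro1} equals the Hodge-theoretic filtration of \cite{As}; so
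\cite[Conjecture 3.5]{As} is not among our conclusions.

Section 2 recalls the standard conjecture and relative correspondences.
Section 3 constructs the models and the correspondence mentioned above.
Theorem \ref{intro3} is proved in \S4, which is independent of the rest.
Theorems \ref{intro1} and \ref{intro2} are proved in \S5.

\medskip
\noindent{\bf Notation and Conventions}
\begin{enumerate}
\item We put $k=\Qb\subset\C$. Chow groups have rational coefficients, so
they inject under extension of the ground field. $H^*$ is rational Betti
cohomology.
\item Chow motives are contravariant. Thus $\CH^r(X)=\Hom(\one,h(X)(r))$,
and the cohomology of $h(X)(r)$ in degree $i$ is $H^{i+2r}(X)(r)$.
\item Transcendence degrees are taken over $k$.
\end{enumerate}

\section{The standard conjecture and relative correspondences: review}

\subsection{The Lefschetz standard conjecture}
Let $W$ be a smooth projective complex variety of dimension $n$, with
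hyperplane class $L$. Conjecture $B(W)$ says that, for $i\le n$, the inverse
of $L^{n-i}:H^i(W)\to H^{2n-i}(W)$ is induced by an algebraic
correspondence. We use the following facts \cite{Kl}.
\begin{itemize}
\item $B$ holds in dimension $\le2$, and is preserved by products and by
automorphisms of $\C$.
\item $B(W)$ implies that the K\"unneth projectors of $W$ are algebraic.
\item $B(W)$ holds if and only if homological and numerical equivalence
agree on $W\times W$. They then agree on $W$.
\end{itemize}
Tankeev \cite{Tan} proved $B(W)$ for all threefolds of Kodaira dimension
$<3$. For a variety over a subfield of $\C$, condition $B$ refers to the
components of its base change to $\C$.

\begin{lem}\label{inverse}
Let $F\subset\C$. Let $M$ and $N$ be direct summands of finite sums of Tate
twists of motives of $F$-varieties satisfying $B$. For every
$\beta:M\to N$ there is $\sigma:N\to M$, defined over $F$, such that
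$\beta\sigma\beta=\beta$ on cohomology.
\end{lem}

\begin{proof}
Over $\C$, homological and numerical equivalence agree for these motives,
so $\sigma$ exists by Jannsen's semisimplicity theorem \cite{Ja1}. A cycle
over $\C$ is algebraically equivalent to one over $\bar F$, so we may take
$\sigma$ over a finite Galois extension of $F$. By comparison with \'etale
cohomology, its conjugates satisfy the same equation. So does their average.
\end{proof}

\subsection{Relative correspondences}\label{rel}
Let $S$ be a connected smooth projective $k$-variety and $f:\cX\to S$ a
morphism with $\cX$ smooth projective. The decomposition theorem gives
$$Rf_*\Q\simeq\bigoplus_{j,Z}\cP^j_Z(\cX)[-j]$$
on $S(\C)$, also in the derived category of mixed Hodge modules
\cite{BBD,Sa1}. Here $\cP^j_Z(\cX)$ is the summand of ${}^pH^jRf_*\Q$ with
strict support the irreducible closed subset $Z$. Finitely many $Z$ occur,
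and they are defined over $k$, by comparison with the $\ell$-adic
decomposition. Put $\cP_Z(\cX)=\bigoplus_j\cP^j_Z(\cX)$. This is the
intersection complex of a graded local system on a dense open subset of $Z$.

If $g:\cW\to S$ is another such morphism, a \emph{relative correspondence}
is a cycle class on $\cW\times_S\cX$. It induces a morphism from $Rg_*\Q$
to a shift of $Rf_*\Q$. This is compatible with composition and with the
usual action on cohomology, and transposition corresponds to Verdier duality
\cite{CH}. In particular it induces maps $\cP_Z(\cW)\to\cP_Z(\cX)$ for all
$Z$, and it respects the perverse Leray filtrations.

\section{Models and their degenerate fibres}

Nothing in this section depends on Conjecture \ref{Bei}. Fix $d\ge2$ such
that
\begin{equation}\label{Bd}
\text{$B$ holds for all complex varieties of dimension $\le d$.}
\end{equation}
One can always take $d=2$. Let $\cC_d$ be the class of finite products of
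connected smooth projective complex varieties, each of which has dimension
$\le d$ or is a threefold not of general type. We say that such a product is
defined over a subfield $K\subset\C$ if its factors are.

\subsection{Construction of the models}

\begin{defn}
A projective scheme $T$ over an algebraically closed subfield of $\C$ is
\emph{$B$-stratified} if there are closed subsets
$\emptyset=T_0\subset\dots\subset T_m=T$ such that each
$T_a\setminus T_{a-1}$, with its reduced structure, is isomorphic to a dense
open subset of a smooth projective variety $W_a$ satisfying $B$.
\end{defn}

\begin{prop}\label{model}
Let $X\in\cC_d$ be defined over a field $K\subset\C$ finitely generated over
$k$. After a finite extension of $K$, there is a morphism $f:\cX\to S$ of
connected smooth projective $k$-varieties, with $k(S)=K$, such that:
\begin{enumerate}
\item the generic fibre of $f$ has a birational morphism to $X_K$;
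\item for every point $\xi\in S$, the fibre over $\overline{k(\xi)}$ is
$B$-stratified.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the model.} Write $X_K=Y_1\times\dots\times Y_n$. By
\cite[Theorem 0.3]{AK}, after a finite extension of $K$ and a birational
modification, each $Y_i$ has a projective weakly semistable model. This is a
flat toroidal morphism with reduced fibres, a smooth base and no horizontal
boundary, between toroidal embeddings without self-intersection. The
boundaries define fine saturated Zariski log structures, for which the
morphism is log smooth and saturated \cite{Ka,Ts}. These two properties are
stable under base change. For saturated morphisms, the underlying scheme of
a fibre product of fine saturated log schemes is the usual fibre product.

Choose a smooth projective common alteration $S$ of the $n$ bases, with a
simple normal crossing divisor containing the preimages of their boundaries.
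Replace $K$ by $k(S)$. Let $\cY_i\to S$ be the pulled-back models, and put
$$\cY=\cY_1\times_S\dots\times_S\cY_n.$$
Then $\cY$ is log smooth over $S$, hence log regular. By \cite[\S5]{Ni} it
has a resolution $\cX\to\cY$ which is a log blow-up. This is projective, and
is an isomorphism on the generic fibre, where the log structure is trivial.
Thus (1) holds.

\emph{Step 2: the fibres of $\cY_i$.} Let $s$ be the geometric point over
$\xi$. Every irreducible closed subset of $\cY_{i,s}$ has a smooth dense
open subset $V_i$ on which the restricted log structure has a chart
$P_i\to\mathcal O_{V_i}$ sending $P_i\setminus\{0\}$ to $0$. (Take for $P_i$
the characteristic monoid at the generic point.) By noetherian induction,
$\cY_{i,s}$ has a filtration by closed subsets whose successive differences
are such $V_i$.

We claim that a smooth projective compactification of each $V_i$ satisfies
$B$. By \eqref{Bd}, we may assume that $Y_i$ is a threefold not of general
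type and that $V_i$ is dense in a component of $\cY_{i,s}$. Regard $s$ as a
complex point of $S$, and join it by an irreducible curve to the point given
by $K\subset\C$. Pull $\cY_i$ back to the normalization of this curve. The
very general fibre has the plurigenera of $Y_i$. In a one-parameter
degeneration, the sum of the $m$-th plurigenera of the components of a fibre
is at most the $m$-th plurigenus of the general fibre
\cite[Theorem 1.2]{Tak}. Hence the compactification of $V_i$ is not of
general type, and Tankeev's theorem proves the claim.

\emph{Step 3: the fibres of $\cX$.} Order the products
$V=V_1\times\dots\times V_n$ lexicographically. They are the successive
differences of a filtration of $\cY_s$ by closed subsets. On $V$, the
characteristic monoid of $\cY$ is a constant monoid $P$, the amalgamated sum
of the $P_i$ over the characteristic monoid of $S$ at $s$. The group
$P^{\rm gp}$ is free, so $\bigoplus P_i^{\rm gp}\to P^{\rm gp}$ has a
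section. Together with the charts of Step 2, a section gives a chart
$P\to\mathcal O_V$ on all of $V$, sending $P\setminus\{0\}$ to $0$.

A log blow-up commutes with strict base change, and in a chart it is the
pull-back of a toric modification of $\operatorname{Spec}k[P]$. So the
preimage of $V$ in $\cX_s$ is $V\times E$, where $E$ is the fibre of that
modification over the vertex. The set $E$ is a finite union of torus orbits.
Ordering these by dimension, we obtain a filtration of $\cX_s$ by closed
subsets with differences
$$V_1\times\dots\times V_n\times\mathbf G_m^e.$$
Since $B$ is preserved by products, this proves (2).
\end{proof}

\subsection{Removing the vertical cohomology}
The Borel--Moore homology $H_j^{BM}$ of a complex variety has weights
$\ge-j$. We call $\bigoplus_jW_{-j}H_j^{BM}$ its \emph{pure part}.

Let $T$ be $B$-stratified, and put $T_a^0=T_a\setminus T_{a-1}$. Choose a
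smooth projective modification $v_a:\widetilde W_a\to W_a$, an isomorphism
over $T_a^0$, on which the inclusion of $T^0_a$ extends to a morphism
$u_a:\widetilde W_a\to T_a$.

\begin{lem}\label{pure}
The images of the maps $u_{a*}v_a^*:H^*(W_a)\to H_*(T)$ span the pure part.
\end{lem}

\begin{proof}
The sequence $H_j(T_{a-1})\to H_j(T_a)\to H_j^{BM}(T_a^0)$ remains exact on
pure parts. We have $u_a^{-1}(T_a^0)=T_a^0$. Therefore the composite
$H^*(W_a)\to H_*(T_a)\to H_*^{BM}(T_a^0)$ is, by Poincar\'e duality, the
restriction to $T_a^0$. Its image is the pure part \cite[3.2.17]{De}. Now use
induction on $a$.
\end{proof}

\begin{prop}\label{vertical}
Let $f:\cX\to S$ be a surjective morphism of connected smooth projective
$k$-varieties satisfying Proposition {\rm\ref{model}\,(2)}. There is a
relative self-correspondence $p$ of $\cX$, of degree zero and defined over
$k$, such that:
\begin{enumerate}
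\item $p$ is zero on $\cP_Z(\cX)$ for $Z\ne S$, and is the identity on
$\cP_S(\cX)$;
\item for every $w\in\CH^*(\cX)$, the classes $p_*w$ and $w$ agree on the
generic fibre.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a support $Z\neq S$. We construct a relative correspondence $q_Z$ of
degree zero which factors through a variety over $Z$ and is the identity on
$\cP_Z(\cX)$. Then $p=\prod_{Z\ne S}(1-q_Z)$, in any order, has both
properties, because each factor preserves every $\cP_{Z'}(\cX)$.

Let $F=k(Z)$. The data of Lemma \ref{pure} for $\cX_{\bar F}$ are defined
over a finite extension of $F$. Take their disjoint union and regard it as a
diagram $W\leftarrow\widetilde W\to\cX_F$ of $F$-schemes. All geometric
components of $W$ satisfy $B$. By resolution of singularities, the diagram
extends to $S$-morphisms
$$\cW\xleftarrow{\ v\ }\widetilde\cW\xrightarrow{\ u\ }\cX$$
of smooth projective $k$-schemes, where each component of $\cW$ and
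$\widetilde\cW$ maps onto $Z$. Let $g:\cW\to S$ be the structure map, and put
$\alpha=u_*v^*$. We give each component of $\cW$ the twist and shift that
make $\alpha$ a map of degree zero, and omit these from the notation.

We claim that
\begin{equation}\label{onto}
\alpha:\cP_Z(\cW)\longrightarrow\cP_Z(\cX)\quad\text{is surjective.}
\end{equation}
Let $\mathcal K=\bigoplus_j\cP_Z^j(\cX)[-j]$, a direct summand of $Rf_*\Q$.
Choose a smooth dense open $Z^0\subset Z_\C$ over which $\cW$ and
$\widetilde\cW$ are smooth and the cohomology sheaves of $\mathcal K$ are
locally constant. Choose $s\in Z^0(\C)$ lying over the generic point of $Z$.
Applying $H^*i_s^!$ to $Rg_*\Q\to Rf_*\Q\to\mathcal K$ gives, up to shifts
and twists,
\begin{equation}\label{costalk}
H^*(\cW_s)\xrightarrow{\ u_{s*}v_s^*\ }H_*(\cX_s)\longrightarrow
H^*(i_s^!\mathcal K).
\end{equation}
For complexes on $Z^0$ with locally constant cohomology we have
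$i_s^!=i_s^*(-e)[-2e]$, where $e=\dim Z$. As $\mathcal K$ is pure of weight
zero, $H^m(i_s^!\mathcal K)$ is pure of weight $m$. It is a quotient of the
mixed Hodge structure
$$H^m(i_s^!Rf_*\Q)=H_{2n-m}(\cX_s)(-n),\qquad n=\dim\cX,$$
and hence of its subspace $W_m$, which is the pure part. By Lemma
\ref{pure}, the composite \eqref{costalk} is surjective. Thus
$Rg_*\Q\to\mathcal K$ is surjective on cohomology sheaves over $Z^0$. Up to
shift, these are the local systems underlying the two sides of
\eqref{onto}. This proves the claim.

By duality, the transpose ${}^t\alpha:\cP_Z(\cX)\to\cP_Z(\cW)$ is injective.
The composite $\beta={}^t\alpha\circ\alpha$ is a cycle class on
$\cW\times_Z\cW$. Its generic fibre is a morphism between sums of Tate twists
of the motives of the components of $W$. Apply Lemma \ref{inverse} to it, and
extend the resulting cycle to a relative correspondence $\sigma$ on $\cW$.
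Then $\beta\sigma\beta=\beta$ on $H^*(\cW_s)$, and therefore on the
intersection complex $\cP_Z(\cW)$.

Put $q_Z=\alpha\circ\sigma\circ{}^t\alpha$. It has degree zero, and
$${}^t\alpha\circ(q_Z-1)\circ\alpha=\beta\sigma\beta-\beta=0
\quad\text{on }\cP_Z(\cW).$$
Since $\alpha$ is surjective and ${}^t\alpha$ is injective, $q_Z$ is the
identity on $\cP_Z(\cX)$.
\end{proof}

\section{The second Albanese invariant on the square of a curve}

\subsection{}
Let $\MM_k=\MHM(\operatorname{Spec}k)$ be the category of graded polarizable
mixed Hodge structures whose de Rham part is defined over $k$. Its pure
objects are semisimple, and $\Ext^i=0$ in it for $i\ge2$
(\cite[\S2]{As}, \cite[\S1]{Sa2}). For a smooth $k$-variety $V$, the class of
a homologically trivial cycle in $\Ext^4_{\MHM(V)}(\Q(0),\Q(2))$ therefore
lies in the subgroup
$$\Ext^1_{\MM_k}(\Q(0),H^3(V)(2)).$$
We call it the \emph{Abel--Jacobi class over $k$}. For projective $V$ it
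lifts the usual Abel--Jacobi class.

Let $C$ be a connected smooth projective curve of genus $g$ over $k$, and let
$O$, $P$, $X$, $z$ be as in the introduction. Asakura's cycle class $c_X(z)$
is the class of a spread of $z$ in
$$\varinjlim_S\Ext^4_{\MHM(S\times C\times C)}(\Q(0),\Q(2)),$$
where $S$ runs over the spectra of smooth $k$-subalgebras of $\C$. The Leray
filtration on this group has graded pieces
$\Ext^\nu_{\MM(\C)}(\Q(0),H^{4-\nu}(X)(2))$, and $\rho_X^2(z)$ is the image
of $c_X(z)$ in the piece $\nu=2$; see \cite[\S3]{As}.

For $\emptyset\ne I\subset\{1,2,3\}$, let $\Delta_I\subset C^3$ be the curve
on which the coordinates in $I$ are equal and the others are $O$. Put
$$\Delta_O=\sum_I(-1)^{3-|I|}\Delta_I.$$
This cycle is symmetric. Its push-forward to $C^2$ and its pull-back to
$\{O\}\times C^2$ vanish. Hence it is fixed by $\pi^{\ot3}$, where
$\pi=\Delta_C-O\times C-C\times O$ is the projector onto $H=H^1(C)$. So it is
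homologically trivial, and its Abel--Jacobi class over $k$ is an element
$$a\in\Ext^1_{\MM_k}(\Q(0),H^{\ot3}(2)).$$

\begin{thm}\label{curve}
We have $\xi_X^2(z)=0$, and:
\begin{enumerate}
\item $\rho_X^2(z)=0$ if and only if $a=0$;
\item $z=0$ in $\CH^2(X)$ if and only if $\Delta_O=0$ in $\CH^2(C^3)$;
\item $\rho_X^2(z)\ne0$ if the usual Abel--Jacobi class of $\Delta_O$ is not
torsion, and in particular if $K_C-(2g-2)O$ is not torsion.
\end{enumerate}
\end{thm}

Both cases occur: $\Delta_O=0$ when $O$ is a Weierstrass point of a
hyperelliptic curve \cite{GS}.

\subsection{Proof of Theorem \ref{curve}}
As in \cite{As}, we use that $z$ is the pull-back of $\Delta_O$ to
$\{P\}\times C\times C$. Thus $z$ has a spread over the curve $C$, and
$\xi^2_X(z)$ vanishes because $\Omega^2_{C/k}=0$.

Write $H\ot H=N\oplus T$ in $\MM_k$, where $N\simeq\Q(-1)^m$ is spanned by
the divisor classes lying in $H\ot H$. By the Lefschetz $(1,1)$ theorem,
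\begin{equation}\label{nohodge}
\Hom(\Q(0),T(1))=0.
\end{equation}
Let $A\subset H^{\ot3}$ be the part invariant under the permutations of the
factors of $C^3$. Since $H$ has odd degree, $A$ consists of the
\emph{alternating} tensors. (The symmetric power is used at this point in
\cite[\S4.2]{As}; our proof does not rely on that step.)

\begin{lem}\label{alt}
The projection $A\to H\ot T$ is a split injection in $\MM_k$.
\end{lem}

\begin{proof}
Let $\omega\in A_\C$ lie in $(H\ot N)_\C$. Decompose $\omega$ into eight
components, according to the type $(1,0)$ or $(0,1)$ of each factor. Since
$N$ is of type $(1,1)$, a component vanishes if its last two types agree.
Since $\omega$ is alternating, a component vanishes if any two of its types
agree. But two of the three types always agree, so $\omega=0$. The injection
splits by semisimplicity.
\end{proof}

\noindent\emph{Proof of} (1). If $a=0$, then $c_X(z)=0$, and so
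$\rho^2_X(z)=0$.

Conversely, suppose that $\rho^2_X(z)=0$. The projector $\pi\ot\pi$ fixes $z$
and kills the Leray graded pieces with $\nu>2$. Hence $c_X(z)=0$. So the class
of $\Delta_O$ vanishes on $S\times C\times C$ for some smooth $S$ dominating
$C$. Restricting to a curve in $S$, we may assume that $\dim S=1$. Let
$\bar S$ be the smooth completion, and let $a_T$ be the component of $a$ in
$H\ot T$. Then $a_T$ is killed by the composite
\begin{multline*}
\Ext^1(\Q(0),H\ot T(2))\to\Ext^1(\Q(0),H^1(\bar S)\ot T(2))\\
\to\Ext^1(\Q(0),H^1(S)\ot T(2)).
\end{multline*}
The first map is injective, since the trace splits $H\to H^1(\bar S)$. The
second is injective by \eqref{nohodge}, since $H^1(S)/H^1(\bar S)$ is a sum of
copies of $\Q(-1)$. Thus $a_T=0$. As $\Delta_O$ is symmetric, $a$ lies in
$\Ext^1(\Q(0),A(2))$. Lemma \ref{alt} now gives $a=0$.

\medskip
\noindent\emph{Proof of} (2). If $\Delta_O=0$ then $z=0$. Suppose that $z=0$.
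Since $P$ lies over the generic point of $C$, the localization sequence shows
that $\Delta_O$ is a sum of cycles $\{x\}\times D$, with $D$ a divisor on
$C^2$. Applying $\pi^{\ot3}$, we get
$$\Delta_O=\sum_{j=1}^mx_j\times E_j,\qquad x_j\in\CH^1(C)_{\hom},$$
where the $E_j$ form a basis of $(\pi\ot\pi)\CH^1(C^2)$. This is the space of
divisorial correspondences, which maps isomorphically onto $N$. So the usual
Abel--Jacobi class of $\Delta_O$ is $(x_1,\dots,x_m)$ in the direct summand
$(J(C)\ot\Q)^m$ given by $H\ot N$. It vanishes by (1). Hence all $x_j$ are
zero.

\medskip
\noindent\emph{Proof of} (3). The first assertion follows from (1). For the
second, pull $\Delta_O$ back by $(x,y)\mapsto(x,y,y)$ and push forward to the
first factor. As computed in \cite[\S4.2]{As}, the result is $(2g-2)O-K_C$.
Conclude by functoriality of the Abel--Jacobi map. \qed

\section{Consequences of the Beilinson conjecture}

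\subsection{}
We keep the integer $d$ of \eqref{Bd}. The next theorem uses Conjecture
\ref{Bei} in one codimension only.

\begin{thm}\label{core}
Assume Conjecture \ref{Bei} in codimension $r$. Let $X$ be a connected smooth
projective complex variety, $z\in\CH^r(X)_{\hom}$, and $\Gamma$ a
self-correspondence of $X$ of degree zero, all defined over a field of
transcendence degree $t$. Suppose that either
\begin{itemize}
\item[(a)] $X\in\cC_d$ and $\tau=2t$, or
\item[(b)] $B$ holds for all smooth projective $k$-varieties and $\tau=t$.
\end{itemize}
If $\Gamma$ kills $H^i(X)$ for $2r-\tau-1\le i\le2r-1$, then
$\Gamma_*^Nz=0$ for some $N$.
\end{thm}

For a surface with $p_g=0$, take $r=2$ and let $\Gamma$ be the projector onto
the transcendental part of $h^2(X)$. This recovers \cite[Theorem 1.2]{As}.

\begin{proof}
Choose a model $f:\cX\to S$ with $\cX$ and $S$ smooth projective over $k$ and
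$\dim S=t$. In case (a) we take the model of Proposition \ref{model}. Its
generic fibre has a birational morphism $\phi$ to $X$, and $\phi_*\phi^*=1$.
Replacing $z$ by $\phi^*z$ and $\Gamma$ by $\phi^*\Gamma\phi_*$, we may assume
that $X$ is the geometric generic fibre.

Extend $z$ to $\bar z\in\CH^r(\cX)$ and $\Gamma$ to a relative correspondence
$\bar\Gamma$. Let $U\subset S$ be a dense affine open subset over which $f$ is
smooth, and put $R^i=R^if_*\Q|_U$. Then $\bar\Gamma$ kills $R^i$ for
$2r-\tau-1\le i\le 2r-1$. We shall find a self-correspondence $p$ of $\cX$,
which does not change the restriction of cycles to the generic fibre, such
that
\begin{equation}\label{nil}
\text{$\gamma=p\circ\bar\Gamma$ is nilpotent on $H^{2r-1}(\cX)$ and on
$\ker\bigl(H^{2r}(\cX)\to H^{2r}(X)\bigr)$.}
\end{equation}

Granting this, $\gamma_*^a\bar z$ is homologically trivial for large $a$. By
functoriality of the Abel--Jacobi map, $\gamma_*^{a+b}\bar z$ has trivial
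Abel--Jacobi class for large $b$. It is then zero by Conjecture \ref{Bei}. Its
restriction to $X$ is $\Gamma_*^{a+b}z$, and the theorem follows.

\emph{Case} (a). Take $p$ from Proposition \ref{vertical}. Then $\gamma$
preserves the perverse Leray filtration of $H^m(\cX)$. On the graded pieces it
kills the contributions of $\cP_Z(\cX)$ for $Z\ne S$. The remaining
contributions are
$$IH^j(S,R^{m-j}),\qquad 0\le j\le2t,$$
and on these $\gamma$ acts through the action of $\bar\Gamma$ on $R^{m-j}$.
For $m=2r-1$ all of them are killed. For $m=2r$ all are killed except possibly
$IH^0(S,R^{2r})=H^0(U,R^{2r})$. The restriction map
$H^{2r}(\cX)\to H^0(U,R^{2r})\subset H^{2r}(X)$ commutes with $\gamma$, and it
has image $H^0(U,R^{2r})$ by \cite[4.1.1]{De}. Comparing characteristic
polynomials, we see that $\gamma$ is nilpotent on its kernel. This proves
\eqref{nil}.

\emph{Case} (b). Let $\alpha$ be the Gysin map from a resolution of the
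components of $\cX\setminus f^{-1}U$. Its image is
$I=\ker(H^*(\cX)\to H^*(f^{-1}U))$ by \cite[8.2.8]{De}. By Lemma
\ref{inverse}, choose $\sigma$ with $\alpha\sigma\alpha=\alpha$ on cohomology,
and put $p=1-\alpha\sigma$. Then $p$ kills $I$ and is the identity modulo $I$.
Since $\bar\Gamma$ preserves $I$, the map $\gamma$ kills $I$ and acts as
$\bar\Gamma$ on $H^*(\cX)/I\subset H^*(f^{-1}U)$. The Leray graded pieces of
$H^m(f^{-1}U)$ are $H^j(U,R^{m-j})$ with $0\le j\le t$, because $U$ is affine.
Again \eqref{nil} follows.
\end{proof}

\subsection{}
Let $\cM_d$ be the rigid pseudo-abelian tensor category of complex Chow
motives generated by $\cC_d$. Each of its objects is a summand of a single
$h(X)(r)$ with $X\in\cC_d$. Indeed, $h(X_1)$ and $h(X_2)$ are each summands of
$h(X_1\times X_2)$, and any finite sum of Tate motives is a summand of a twist
of $h((\PP^1)^n)$ for large $n$. The passage from Theorem \ref{core} to the
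filtration is formal and follows \cite{Ja2}.

\begin{lem}\label{hom}
Assume Conjecture \ref{Bei} for all $r$, and let $M,N\in\cM_d$.
\begin{enumerate}
\item Every homologically trivial endomorphism of $M$ is nilpotent.
\item There is a decomposition $M=\bigoplus M^i$ with the cohomology of $M^i$
concentrated in degree $i$.
\item For any such decompositions, $\Hom(M^i,N^j)=0$ if $j>i$, and a morphism
$M^i\to N^i$ is determined by its action on cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Regard the endomorphism as a cycle $\varphi$ on $X\times X$, with
$X\in\cC_d$. Apply Theorem \ref{core}\,(a) to $X\times X$, with $z=\varphi$
and $\Gamma=\Delta_X\ot\varphi$. Then $\Gamma_*^Nz=\varphi^{N+1}$ vanishes for
some $N$.

(2). The K\"unneth projectors are algebraic, since varieties in $\cC_d$
satisfy $B$. A complete system of orthogonal idempotents lifts modulo a nil
ideal, so (1) applies.

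(3). Let $j\ge i$, and write $(M^i)^\vee\ot N^j=(X,e,r)$ with $X\in\cC_d$. A
morphism $M^i\to N^j$ is a class $z\in\CH^r(X)$ with $e_*z=z$. The projector
$e$ kills all cohomology of $X$ outside degree $2r+j-i$. If $z$ is
homologically trivial, which is automatic for $j>i$, then Theorem
\ref{core}\,(a) with $\Gamma=e$ gives $z=0$.
\end{proof}

Theorem \ref{intro1} is the case $d=2$ of the following.

\begin{thm}\label{main}
Assume Conjecture \ref{Bei} for all $r$, and let $d$ satisfy \eqref{Bd}. Then
assertions {\rm(1)--(3)} of Theorem \ref{intro1} hold for all $X$ with
$h(X)\in\cM_d$. If $X\in\cC_d$ is defined over a field $K$ of transcendence
degree $t$, then
\begin{equation}\label{trdeg}
\CH^r(X_K)\cap F^{2t+2}\CH^r(X)=0.
\end{equation}
\end{thm}

\begin{proof}
(1). Lemma \ref{hom}\,(2) gives the decomposition. By Lemma \ref{hom}\,(3),
every morphism $M\to N$ in $\cM_d$ maps $\bigoplus_{i\le m}M^i$ into
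$\bigoplus_{i\le m}N^i$, and its diagonal blocks are determined by
cohomology. Applied to the identity, this shows that $F^\bullet$ is
independent of the decomposition. It also shows that correspondences preserve
$F^\bullet$, and gives (F3). Degrees add under tensor product, so
$F^\nu\times F^\mu\subset F^{\nu+\mu}$. Pulling back to the diagonal gives
(F2).

Lemma \ref{hom}\,(3) with $M=\one$ shows that $\CH^r(h^i(X))=0$ for $i>2r$,
and that $\CH^r(h^{2r}(X))$ injects into cohomology. This gives the first two
equalities of (F1).

For the third, let $i<r\le n=\dim X$. Let $\iota:X_i\to X$ be a smooth linear
section of dimension $i$. Apply Lemma \ref{inverse} to
$\beta=\iota_*\iota^*=L^{n-i}$. As $\beta$ is injective on $H^i(X)$, the map
$\sigma\iota_*\iota^*$ is the identity on $H^i(X)$. By Lemma \ref{hom}\,(3),
the identity of $h^i(X)$ factors through $h(X_i)$. Since $\CH^r(X_i)=0$, we get
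$\CH^r(h^i(X))=0$. Hence $F^{r+1}\CH^r(X)=0$.

(2). Let $b_i=\dim H^i(X)$. The motives $\bigwedge^{b_i+1}h^i(X)$ for $i$ even
and $\operatorname{Sym}^{b_i+1}h^i(X)$ for $i$ odd lie in $\cM_d$ and have no
cohomology. They vanish by Lemma \ref{hom}\,(1).

Next we prove \eqref{trdeg}. The K\"unneth projectors have representatives
over $\bar K$, so the lifting in Lemma \ref{hom}\,(2) can be done over
$\bar K$. Let $\pi_i$ be the resulting projectors. A class in \eqref{trdeg} is
fixed by $\Gamma=\sum_{i\le2r-2t-2}\pi_i$, and so vanishes by Theorem
\ref{core}\,(a).

(3). As $h(X)$ is a summand of a twist of the motive of a variety in $\cC_d$,
we may assume that $X\in\cC_d$. A numerically trivial cycle $z$ is
homologically trivial, by $B(X)$. Let $X$ and $z$ be defined over a field of
transcendence degree $t$. Then $z^{\times(2t+2)}$ is defined over the same
field and lies in $F^{2t+2}$. It vanishes by \eqref{trdeg}.
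\end{proof}

\begin{rem}
An abelian variety $A$ is dominated by a product of curves, so
$h(A)\in\cM_2$. Apply the theorem to the canonical Chow--K\"unneth
decomposition of $A$. We obtain Beauville's conjectures: $\CH^r_{(s)}(A)=0$
for $s<0$, and the cycle class map is injective on $\CH^r_{(0)}(A)$.
\end{rem}

\begin{thm}\label{all}
Assume Conjecture \ref{Bei} for all $r$. Assertions {\rm(1)--(3)} of Theorem
\ref{intro1} hold for all smooth projective complex varieties if and only if
$B$ holds for all smooth projective $k$-varieties. In that case, if $X$ is
defined over a field $K$ of transcendence degree $t$, then
$$\CH^r(X_K)\cap F^{t+2}\CH^r(X)=0.$$
\end{thm}

\begin{proof}
Assertion (3) for $X\times X$ implies that numerical and homological
equivalence agree on $X\times X$. Hence it implies $B(X)$.

Conversely, assume $B$ over $k$. We deduce it over $\C$ by Andr\'e's
deformation argument \cite{An}. A complex variety $X$ of dimension $n$ is a
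fibre of a smooth polarized family $\cX\to U$ over a connected smooth
$k$-variety. The inverses of $L^{n-i}$ form a flat section $\lambda$ of the
cohomology of the fibres of $\cX\times_U\cX$. By \cite[4.1.1]{De}, it comes
from a smooth projective compactification $\mathcal Z$ of $\cX\times_U\cX$.
Let $u\in U(k)$, let $\beta$ be the restriction from $\mathcal Z$ to
$\cX_u\times\cX_u$, and choose $\sigma$ by Lemma \ref{inverse}. The class
$\lambda_u$ is algebraic and lies in the image of $\beta$. So
$\sigma\lambda_u$ is an algebraic class on $\mathcal Z$ restricting to
$\lambda_u$. It therefore restricts to $\lambda$ on every fibre, which proves
$B(X)$.

Thus \eqref{Bd} holds for every $d$, and Theorem \ref{main} applies to all
varieties. The last assertion is proved in the same way as \eqref{trdeg},
using case (b) of Theorem \ref{core}.
\end{proof}

For $t=1$ the index $t+2$ cannot be lowered. The cycles of Theorem
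\ref{curve}\,(3) are nonzero, lie in $F^2$, and are defined over $k(C)$.

\end{document}
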